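# Regularity of Optimal Controls and Sharp Approximation Rates for Controlled Sweeping Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an optimal control problem for a sweeping process with an arbitrary prox-regular set and measurable controls. When the running cost is strongly convex in the control, optimal controls and optimal velocities are shown to lie in $W^{s,2}$ for every $s<1/2$. The optimal values of the continuous (Moreau–Yosida) and discrete (catching-up) approximations then converge at the rate $\varepsilon\log^2\varepsilon$, although the best rate for trajectories that is uniform in the control is $\sqrt\varepsilon$. For costs that are uniformly convex of order $q>2$, the exact rate is $\varepsilon^{q/(2q-2)}$. These exponents are sharp. Neither smoothness of the set nor a second-order condition is assumed, and the constants do not depend on the dimension.

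## 1 Introduction

Let $H$ be a separable Hilbert space. We study the fixed-time Bolza problem

$$
\begin{array}{l}
(P)\colon\ \text{Minimize }\ J(x,u):=g(x(0),x(1))+\displaystyle\int_0^1L(t,x(t),u(t))\,dt\\[6pt]
\qquad\text{over }(x,u)\in W^{1,2}([0,1];H)\times\mathscr U\text{ such that}\\[4pt]
\qquad (D)\ \begin{cases}\dot x(t)\in f(t,x(t),u(t))-\partial\varphi(t,x(t))&\text{a.e. }t\in[0,1],\\ x(0)\in C_0.\end{cases}
\end{array}
$$

Here $\mathscr U$ consists of all *measurable* functions from $[0,1]$ to a set $U$, and $\partial$ is the subdifferential in $x$. In the principal case, $\varphi(t,\cdot)$ is the indicator function of a prox-regular set $C(t)$, so that $(D)$ is a *controlled sweeping process*.

A pair satisfying $(D)$ is *admissible*. We write $V$ for the infimum of $J$ over admissible pairs, and a pair attaining it is *optimal*. An admissible pair $(\bar x,\bar u)$ is a *strong local minimizer* if, for some $\delta>0$, it minimizes $J$ among admissible pairs with $\|x-\bar x\|_\infty\le\delta$.

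Sweeping processes go back to Moreau [11]. Their right-hand side is discontinuous and unbounded, so $(P)$ is usually studied and solved through approximations. Continuous approximations replace the normal cone by a penalty term [5, 7, 13, 14, 15]. Discrete approximations replace the dynamic by a time-stepping scheme; see [4] and its references.

Nour and Zeidan [14] asked which control space makes such approximations converge *strongly*, that is, together with their velocities. For a set with smooth boundary and an exponential penalty, they showed that $W^{1,2}$ is such a space. The strong discrete approximation theorem used in [4] similarly assumes that the control and the velocity have bounded variation. In both works the regularity is a hypothesis. For nonsmooth sets, the numerical methods of [13, 15] are shown to converge, without a rate.

The general error estimates for sweeping trajectories have order $1/2$ [2, 11], which gives the same order for optimal values. Order one is known for a fixed convex potential and a *prescribed* forcing term that is regular enough [10, 12, 17]. To use such estimates in $(P)$, one must know how regular the optimal controls are. Maximum principles with an adjoint arc of bounded variation, such as those in [5, 7], can give this information, but they require special structure of the set.

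The goal of this paper is to find the regularity that optimality itself forces, and the true order of approximation of $(P)$, with no such structure. The answer depends on the order $q$ of convexity of the problem in the control (assumption (A3) below). Up to constants, for small $h$ and small approximation parameter $\varepsilon$, we prove the following bounds.

| Convexity | $L^2$-modulus of optimal controls | Error in optimal value | $L^2$-error in velocity |
|---|---|---|---|
| $q=2$ | $h^{1/2}\log(1/h)$ | $\varepsilon\log^2\varepsilon$ | $\varepsilon^{1/2}\log^2\varepsilon$ |
| $2<q<\infty$ | $h^{1/(2q-2)}$ | $\varepsilon^{q/(2q-2)}$ | $\varepsilon^{1/(2q-2)}$ |
| $q=\infty$ | – | $\varepsilon^{1/2}$ | – |

The last column compares the computed optimal trajectory with the solution of $(D)$ for the computed control. The powers of $h$ and $\varepsilon$ for the controls and the values cannot be improved. We do not know whether the logarithms are necessary. The approximating problems do not involve the unknown minimizer. The results also hold for semiconvex potentials, and hence for problems such as the control of the parabolic obstacle problem or of the total variation flow.

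The proof uses no adjoint arc. We attach to each admissible pair one modulus that controls the error of both approximations. The dynamic bounds this modulus by the oscillation of the control. Optimality bounds the oscillation by a fractional power of the modulus, and the two bounds together give the table. The first bound extends to moving nonconvex sets the fractional regularity and error estimates of Savaré [17] and of Nochetto, Savaré and Verdi [12]. The second adapts the variational form of Nirenberg's translation method, for which see [18].

Section 2 fixes the notation. Section 3 lists the assumptions, defines the approximations, and recalls known results. Section 4 states the main results and proves their sharpness. The remaining proofs are in Section 5.

## 2 Preliminaries

### 2.1 Basic notations

All norms of vectors are written $\|\cdot\|$, and $\|\cdot\|_p$ is the norm of $L^p$. The distance from $x$ to a set $S$ is $d(x,S)$, the graph of $C(\cdot)$ is $\operatorname{Gr}C$, and $\operatorname{Var}u$ is the total variation of $u$. For a function $z$ of time, put $\Delta_sz(t):=z(t)-z(t-s)$. The $L^2$-modulus of a control is

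$$\omega_u(h):=\sup_{0<s\le h}\|\Delta_su\|_{L^2(s,1)},\qquad 0<h\le1 .$$

For $q\in[2,\infty]$, let $s_q:=1/(2q-2)$, with $s_\infty:=0$, and set

$$\rho(h):=\begin{cases}h\,(2+|\log h|)^2&\text{if }q=2,\\ h^{1/2+s_q}&\text{if }2<q\le\infty.\end{cases}$$

On $(0,1]$, the function $\rho$ is nondecreasing and $\rho(h)\ge h$.

### 2.2 Notions in nonsmooth analysis

The proximal normal cone to a closed set $S$ at $x$ is $N_S(x)$. The set is *$r$-prox-regular* if

$$\langle\xi,y-x\rangle\le\tfrac1{2r}\|\xi\|\|y-x\|^2\qquad\text{for all }x,y\in S,\ \xi\in N_S(x).$$

In that case $N_S$ is also the Clarke normal cone, and the projection onto $S$ is single-valued and locally Lipschitz on $\{d(\cdot,S)<r\}$ [16].

If $\psi+\frac M2\|\cdot\|^2$ is proper, convex and lower semicontinuous (lsc), then $\partial\psi(x):=\partial(\psi+\frac M2\|\cdot\|^2)(x)-Mx$. This is the proximal subdifferential of $\psi$.

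We use the following *chain rule* [3, Lemma 3.3]. Let $\Phi$ be proper, convex and lsc on a Hilbert space. If $X\in W^{1,2}$, $\Xi\in L^2$ and $\Xi\in\partial\Phi(X)$ a.e., then $\Phi\circ X$ is absolutely continuous, with derivative $\langle\Xi,\dot X\rangle$.

## 3 Assumptions, consequences, and known results

Fix $M\ge1$. Assumptions (A1) and (A2) are in force throughout, and (A3) is used only where stated.

**A1:** $U$ is a nonempty closed subset of a separable Banach space, of diameter at most $M$. The set $C_0$ is nonempty and bounded. The functions $f$, $L$ and $g$ are $M$-Lipschitz in each variable, and $f$ and $L$ are bounded by $M$.

**A2:** *One* of the following holds.

- **A2.1:** $\varphi(t,\cdot)$ is the indicator function of a nonempty closed set $C(t)$, so that $\partial\varphi(t,\cdot)=N_{C(t)}$, and $C_0\subset C(0)$. The map $C(\cdot)$ is $M$-Lipschitz for the Hausdorff distance. For $X_0,X_1\in\operatorname{Gr}C$ and $\theta\in[0,1]$, the point $(t_\theta,x_\theta):=(1-\theta)X_0+\theta X_1$ satisfies
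$$d(x_\theta,C(t_\theta))\le M\theta(1-\theta)\|X_1-X_0\|^2.\tag{3.1}$$
- **A2.2:** $\varphi(t,x)+\frac M2(t^2+\|x\|^2)$ is proper, convex and lsc on $[0,1]\times H$, and $\varphi(s,x)\le\varphi(t,x)+M|s-t|$. For every $c\in C_0$, the set $\partial\varphi(0,c)$ contains a vector of norm at most $M$.

**A3:** There are $q\in[2,\infty]$ and $\kappa>0$ such that, for all $(t,x)$ and all $u_1,u_2\in U$, some $u\in U$ satisfies

$$f(t,x,u)=\tfrac12\sum_{i=1}^2f(t,x,u_i),\qquad L(t,x,u)\le\tfrac12\sum_{i=1}^2L(t,x,u_i)-\kappa\|u_1-u_2\|^q .$$

For $q=\infty$ the last term is omitted.

The letters $K$ and $\varepsilon_0$ denote positive constants that depend only on $M$, $\kappa$ and $q$. The value of $K$ may change from line to line.

**Remark 3.1.**

(i) *Every fixed $r$-prox-regular set satisfies (3.1) with $M\ge1/r$.* Let $d:=d(x_\theta,C)$ and $\ell:=\theta(1-\theta)\|x_1-x_0\|^2$. If $d<r$, average the normal inequalities for $x_0$ and $x_1$ at the projection of $x_\theta$. This gives $d\le(d^2+\ell)/(2r)$, so $d\le\ell/r$. If $d\ge r$, then $rd\le d^2\le\ell$. In particular, the dynamic of [14] is covered, once the smooth part of its potential is moved into $f$.

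(ii) Let $C(t)=\{x\in\mathbb R^n:\psi_i(t,x)\le0,\ 1\le i\le p\}$ be nonempty, with compact graph. Suppose the $\psi_i$ are $\mathcal C^{1,1}$ and the active $x$-gradients are positively linearly independent. Then (A2.1) holds, by the standard error bound $d(x,C(t))\le c\max_i\psi_i(t,x)^+$ on bounded sets.

(iii) (A2.2) allows every time-independent proper convex lsc potential.

(iv) (A3) is a quantitative form of the usual convexity condition of existence theory. It holds with $q=2$ when $U$ is convex, $f$ is affine in $u$, and $L$ is strongly convex in $u$. It holds with $q=\infty$ for Mayer problems with convex velocity sets. Data that are Lipschitz only on bounded sets can be truncated in $x$ whenever the trajectories are bounded.

For $\varepsilon>0$, let $\Pi_\varepsilon(t,y)$ be the minimizer of $\varphi(t,\cdot)+\|\cdot-y\|^2/(2\varepsilon)$. Under (A2.1), it is the projection of $y$ onto $C(t)$. The symbol $(D_\varepsilon)$ stands for either of the following systems, with $y(0)\in C_0$.

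The *continuous approximation*, for $u\in\mathscr U$, is

$$\dot y=f(t,y,u)-\eta,\qquad \eta:=\frac{y-\Pi_\varepsilon(t,y)}{\varepsilon}\in\partial\varphi(t,y-\varepsilon\eta).\tag{3.2}$$

For the *discrete approximation*, let $1/\varepsilon\in\mathbb N$, $t_k:=k\varepsilon$ and $I_k:=[t_{k-1},t_k)$. On $I_k$ the control equals some $u_k\in U$ and $y$ is affine. The nodal values $y_k=y(t_k)$ satisfy

$$y_k=\Pi_\varepsilon\big(t_k,\;y_{k-1}+\varepsilon f(t_{k-1},y_{k-1},u_k)\big).\tag{3.3}$$

Thus $y_k-y_{k-1}=\varepsilon f(t_{k-1},y_{k-1},u_k)-\varepsilon\eta_k$ with $\eta_k\in\partial\varphi(t_k,y_k)$.

The problem $(P_\varepsilon)$ is to minimize $J(y,u)$ over $(D_\varepsilon)$, and $V_\varepsilon$ is its value.

**Lemma 3.2 (Well-posedness).** *For each initial point in $C_0$, each control, and $\varepsilon\le\varepsilon_0$, the systems $(D)$ and $(D_\varepsilon)$ have unique solutions. Two admissible pairs satisfy*

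$$\|x-x'\|_\infty\le K\big(\|x(0)-x'(0)\|+\|u-u'\|_1\big).\tag{3.4}$$

*Under (A2.1), the reactions $f-\dot x$, $\eta$ and $\eta_k$ have norm at most $2M$.*

These facts are known. Under (A2.1), letting $\theta\to0$ in (3.1) shows that $C(t)$ is $\frac1{2M}$-prox-regular, and the claims about $(D)$ are in [8]. Along (3.2), the function $r(t):=d(y(t),C(t))$ satisfies $\dot r\le2M-r/\varepsilon$; see [19]. In (3.3), the point being projected lies within $2M\varepsilon$ of $C(t_k)$. Under (A2.2), existence in $W^{1,2}$ for a convex potential and a prescribed $L^2$ forcing is in [9], and in [3, Theorem 3.6] for the autonomous case. Lipschitz perturbations and (3.4) follow from monotonicity and a contraction argument.

The next lemma, proved in Section 5, reduces the first case to the second.

**Lemma 3.3 (Reduction to a semiconvex potential).** *Under (A2.1), there is a function $\tilde\varphi$ satisfying (A2.2) with constant $18M^2$ such that replacing $\varphi$ by $\tilde\varphi$ changes no solution of $(D)$, and no solution of $(D_\varepsilon)$ for $\varepsilon\le\varepsilon_0$.*

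## 4 Main results

Theorems 4.1 and 4.3 apply to both approximations and to all $\varepsilon\le\varepsilon_0$. The proofs of Theorems 4.1–4.3 are in Section 5.

### 4.1 $(D_\varepsilon)$ strongly approximates $(D)$ with measurable controls

**Theorem 4.1 (Error in states and velocities).** *Let $(y,u)$ satisfy $(D_\varepsilon)$, and let $x$ solve $(D)$ with the same control and initial point. Then*

$$\|y-x\|_\infty+\sqrt\varepsilon\,\|\dot y-\dot x\|_2\le K\varepsilon\,\min\Big\{1+\operatorname{Var}u,\ \ 1+|\log\varepsilon|+\int_\varepsilon^1\frac{\omega_u(s)}{s^{3/2}}\,ds\Big\}.$$

The right side is at most $K\sqrt\varepsilon$. For each fixed $u$ it is $o(\sqrt\varepsilon)$, because $\omega_u(0+)=0$. Hence the velocities in (3.2) converge strongly for every measurable control. For a fixed convex potential, this qualitative fact is classical [1, 3]. When there is no control, the theorem shows that the catching-up algorithm has order one for all the moving sets of Remark 3.1(ii).

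### 4.2 Regularity of optimal solutions for $(P)$

**Theorem 4.2 (The control space selected by optimality).** *Assume (A3) with $q<\infty$. Every optimal pair $(\bar x,\bar u)$ satisfies, for $0<h<1$,*

$$\int_h^1\|\bar u(t)-\bar u(t-h)\|^q\,dt\le K\rho(h),\qquad \|\Delta_h\dot{\bar x}\|_{L^2(h,1)}\le K\frac{\rho(h)}{\sqrt h}.$$

*In particular, $\bar u$ and $\dot{\bar x}$ belong to $W^{s,2}$ for all $s<s_q$. The same holds for strong local minimizers, with $K$ depending also on $\delta$.*

### 4.3 Order of approximation for $(P)$

The following theorem is the central result of the paper.

**Theorem 4.3 ($(P_\varepsilon)$ approximates $(P)$ at the rate $\rho$).** *Assume (A3). Let $(y_\varepsilon,u_\varepsilon)$ satisfy $(D_\varepsilon)$ and $J(y_\varepsilon,u_\varepsilon)\le V_\varepsilon+\rho(\varepsilon)$. Let $x_\varepsilon$ solve $(D)$ with control $u_\varepsilon$ and initial point $y_\varepsilon(0)$. Then the following hold.*

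(i) *(Values)* $\ |V_\varepsilon-V|\le K\rho(\varepsilon)$.

(ii) *(Computed controls)* $\ J(x_\varepsilon,u_\varepsilon)\le V+K\rho(\varepsilon)$, *and*
$$\|y_\varepsilon-x_\varepsilon\|_\infty+\sqrt\varepsilon\,\|\dot y_\varepsilon-\dot x_\varepsilon\|_2\le K\rho(\varepsilon).$$

(iii) *(Strong convergence) Suppose that $q<\infty$ and that $U$ and $C_0$ are compact. Then every sequence $\varepsilon\to0$ has a subsequence along which $(y_\varepsilon,u_\varepsilon)$ converges strongly in $W^{1,2}\times L^2$ to an optimal pair of $(P)$.*

**Remark 4.4.**

(i) Suppose that $q=2$ and that $J(x,u)\ge V+c\|u-\bar u\|_2^2$ on admissible pairs, with $c>0$. Then part (ii) gives $\|u_\varepsilon-\bar u\|_2=O(\sqrt\varepsilon\,|\log\varepsilon|)$.

(ii) A constraint $x(1)\in C_1$ is covered when it admits an exact penalty, as in the calm case of [6]. That is, for some $\ell\geq 0$, the infimum of $J+\ell\,d(x(1),C_1)$ equals the constrained infimum. Apply the theorems to $J+(\ell+1)\,d(x(1),C_1)$. Part (ii) then also gives $d(x_\varepsilon(1),C_1)=O(\rho(\varepsilon))$. We make no claim for other endpoint constraints.

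### 4.4 Sharpness of the exponents

**Theorem 4.5 (Lower bounds).**

(i) *For each $q\in[2,\infty]$, there is an autonomous problem satisfying (A1)–(A3), with a scalar control and a fixed compact convex set $C\subset\mathbb R^5$, that has the following property. There are $c>0$, points $c_j\in C$ and numbers $\varepsilon_j\to0$ such that, for $C_0=\{c_j\}$ and for both approximations,*
$$V_{\varepsilon_j}-V\ge c\,\varepsilon_j^{1/2+s_q}.$$

(ii) *Let $q<\infty$, and let $\bar u_j$ be an optimal control of this problem for $C_0=\{c_j\}$. Then $\operatorname{Var}\bar u_j\to\infty$. If $q>2$, no bound $\omega_{\bar u_j}(h)=O(h^s)$ with $s>s_q$ holds uniformly in $j$.*

(iii) *For $q=2$, there is a problem on a half-line whose only optimal control has a jump, and so does not belong to $W^{1/2,2}$.*

*Proof.* We first construct a problem in $\mathbb R^3$ for each small $\varepsilon$ with $1/\varepsilon$ even. Let $\theta:=\sqrt{\varepsilon/3}$. Define $a\in(0,1/3]$ by $(3a)^q=\theta a/36$ if $q<\infty$, and by $a:=1/3$ if $q=\infty$. Put $b:=a\varepsilon$ and

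$$C^\varepsilon:=\{x\in\mathbb R^3:\ -b\le x_1\le0,\ \ 0\le x_1+x_2\le\theta x_3,\ \ x_3\le3\theta\}.$$

Take $U=[-1,1]$, $f=(u,-a,0)$, $x(0)=0$, $g=-x_3(1)$ and $L=|u|^q$, with $L=0$ if $q=\infty$. Then (A3) holds, with $\kappa=2^{-q}$ when $q<\infty$.

Call $\{x_1+x_2=0\}$ the floor, $\{x_1+x_2=\theta x_3\}$ the ceiling, and $\{x_1=-b\}$, $\{x_1=0\}$ the walls. Normal vectors have the form

$$(\gamma+\beta-\alpha,\ \beta-\alpha,\ \gamma'-\theta\beta).$$

Here $\alpha,\beta,\gamma'\ge0$ are the multipliers of the floor, the ceiling and the facet $x_3=3\theta$, and $\gamma$ is the signed multiplier of the walls.

**Step 1. The approximations never move $y_3$.** Let $Z:=\{y:y_2\le0,\ y_3=0\}$, and let $p$ be the projection of some $y\in Z$ onto $C^\varepsilon$. Suppose $p_3>0$. The normal $y-p$ then has $\beta>0$, so $p$ is on the ceiling and not on the floor. This gives $y_2=p_2+\beta>0$, because $p_2\ge0$ on $C^\varepsilon$, which is a contradiction. Hence $p=(-r,r,0)$ with $0\le r\le b$, and therefore $p+\varepsilon f\in Z$.

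It follows that (3.3) keeps $y_3=0$. Equation (3.2) reads $\varepsilon\dot y=(p+\varepsilon f)-y$, so it leaves the closed convex set $Z$ invariant. In both cases $V_\varepsilon=0$.

**Step 2. The sweeping process does move $x_3$.** Let $u$ be $2\varepsilon$-periodic, equal to $-3a$ on the first half of each period and to $3a$ on the second half. We exhibit the solution. It has $\beta\le a$, so that $\theta x_3\le\theta^2a=b/3$ throughout. Each period starts with $x_1=x_2=0$ and has four phases.

1. During the first half-period, the point slides on the floor with $\alpha=2a$ and $\dot x=(-a,a,0)$. It arrives at $x_1=-b$.
2. It moves freely with $\dot x=(3a,-a,0)$ until it meets the ceiling. Meanwhile $x_1$ increases by $\frac32\theta x_3\le b/2$.
3. It slides on the ceiling with $\beta=2a/(2+\theta^2)\in[2a/3,a]$ and $\dot x=(3a-\beta,-a-\beta,\theta\beta)$ until $x_1=0$. This takes time at least $\varepsilon/6$. Phases 2 and 3 together take at most $\varepsilon/2$.
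4. It descends the wall with $\dot x=(0,-a,0)$ for a time at most $\varepsilon/3$. It then rests at $x_1=x_2=0$, with $\alpha=a$ and $\gamma=4a$.

Each period increases $x_3$ by at least $\theta a\varepsilon/9$, so $x_3(1)\ge\theta a/18$. By the choice of $a$,

$$V\le-\theta a/36=-c\,\varepsilon^{1/2+s_q},\tag{4.1}$$

where $c>0$ depends only on $q$.

**Step 3. A single problem.** Let $e_j:=(\cos2^{-j},\sin2^{-j})$. The sets $C^\varepsilon$ shrink to $\{0\}$ as $\varepsilon\to0$. We can therefore choose $\varepsilon_j\to0$ so fast that, for $i\ne j$, $x\in C^{\varepsilon_j}$ and $x'\in C^{\varepsilon_i}$,

$$2\|x-x'\|\le1-\langle e_i,e_j\rangle,\qquad|a_i-a_j|\le\|e_i-e_j\|,$$

where $a_j$ is the value of $a$ for $\varepsilon_j$. Let $C$ be the closed convex hull of $\bigcup_jC^{\varepsilon_j}\times\{e_j\}$. The first inequality gives

$$\xi\in N_{C^{\varepsilon_j}}(x),\ \ \|\xi\|\le2\tau\quad\Longrightarrow\quad(\xi,\tau e_j)\in N_C(x,e_j).\tag{4.2}$$

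By the second, there is a bounded Lipschitz map $(A,E)$ on $\mathbb R^2$ that equals $(a_j,e_j)$ on each segment $[e_j,2e_j]$. Take $f((x,e),u):=(u,-A(e),0,E(e))$ and $c_j:=(0,e_j)$, with the same costs as before.

In $\mathbb R^3$, the reactions are bounded by $2$ for $(D)$ and (3.3). For (3.2) with $\varepsilon=\varepsilon_j$, they are bounded by $2\tau(t)$, where $\tau(t):=1-e^{-t/\varepsilon_j}$. By (4.2), the solutions starting from $c_j$ are therefore $(x,e_j)$, $(y_k,e_j)$ and $(y,(1+\varepsilon_j\tau)e_j)$, where $x$, $y_k$ and $y$ are the three-dimensional solutions. Steps 1 and 2 now give (i).

**Step 4. Proof of (ii).** Optimal controls exist by Theorem 4.3(iii). Consider an optimal pair in $\mathbb R^3$. Where $x_3>0$ we have $\alpha\beta=0$, hence $\beta\le2$. Thus $x_3\le2\theta$ and $\dot x_3=\theta\beta$.

At almost every time with $\beta>0$, we have $\alpha=0$ and $\dot x_1+\dot x_2=\theta^2\beta$. Then $\dot x_1\ge a+\beta$, so $\gamma=0$ and $u>a$. At almost every time with $\dot x_1<0$, we have $\beta=\gamma=0$, so $u<0$.

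By (4.1), $\int_0^1\beta\ge a/36$. Split $[0,1]$ into $\lfloor1/(72\varepsilon)\rfloor$ intervals, on each of which $\int\beta\ge2b$. Since $x_1\in[-b,0]$, each interval contains a set of positive measure on which $\dot x_1<0$. Hence $\operatorname{Var}u\ge a\lfloor1/(72\varepsilon)\rfloor$, which tends to infinity as $\varepsilon\to0$.

Finally, a uniform bound $\omega_{\bar u_j}(h)=O(h^s)$ with $s_q<s<1/2$ would give $V_{\varepsilon_j}-V\le O(\varepsilon_j^{1/2+s})$ for (3.2), by Theorem 4.1. This contradicts (i).

**Step 5. Proof of (iii).** Take $C=(-\infty,0]$, $U=[-1,1]$, $f=1-t+u$, $L=u^2/2$, $g=x(1)$ and $x(0)=0$. If $\tau$ is the last zero of $x$, then

$$J=\int_0^\tau\frac{u^2}2\,dt+\int_\tau^1\Big(\frac{(u+1)^2}2+\frac12-t\Big)dt\ \ge\ -\frac18 .$$

Equality forces $\tau=1/2$ and $u=-\mathbf 1_{(1/2,1)}$, and this control attains it. ∎

**Remark 4.6.** The choice of penalty matters. The sum of exponentials used for nonsmooth sets in [13, 15] is $\dot y=f-\sum_i\xi_i\nabla\psi_i(y)$, with $\xi_i=\gamma e^{\gamma\psi_i(y)}$ and $\gamma$ large. It can have error of order $\gamma^{-1/2}$ even without a control.

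Take $\psi_1=x_1$, $\psi_2=x_1-x_2^2$, $f=(1,0)$, and start at the equilibrium $(0,\gamma^{-1/2})$ of $(D)$. Then $y_1\le0$, so $\int_0^1(\xi_1+\xi_2)\ge1$. Also $\dot y_2=2y_2\xi_2$, and $\xi_2\ge e^{-4}\xi_1$ as long as $y_2\le2\gamma^{-1/2}$. Hence $y_2(1)-y_2(0)\ge c\gamma^{-1/2}$ for an absolute constant $c>0$.

## 5 Appendix

This section contains the proofs of Lemma 3.3 and Theorems 4.1–4.3, together with the estimates on which they rest.

*Proof of Lemma 3.3.* Let $X=(t,x)\in\operatorname{Gr}C$ and $\xi\in N_{C(t)}(x)$ with $\|\xi\|\le2M$. For $y\in H$, apply the prox-regularity inequality to almost nearest points to $y$ in $C(t)$. This gives

$$\langle\xi,y-x\rangle\le2M\,d(y,C(t))+8M^2\|y-x\|^2.\tag{5.1}$$

For $Y=(s,y)\in\operatorname{Gr}C$, put $b(Y):=\langle\xi,y-x\rangle-8M^2\|Y-X\|^2$. By (5.1), $b(Y)\le2M^2|s-t|$.

Let $Y_0,Y_1\in\operatorname{Gr}C$ with $s_0<t<s_1$. Choose $\theta$ so that $Y_\theta:=(1-\theta)Y_0+\theta Y_1$ has time coordinate $t$. Combine (5.1) at $y_\theta$ with (3.1) and the identity

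$$\theta(1-\theta)\|Y_1-Y_0\|^2+\|Y_\theta-X\|^2=(1-\theta)\|Y_0-X\|^2+\theta\|Y_1-X\|^2 .$$

The result is $(1-\theta)b(Y_0)+\theta b(Y_1)\le0$, that is, $b(Y_1)/(s_1-t)\le b(Y_0)/(s_0-t)$. Hence there is $\sigma\in[-2M^2,2M^2]$ such that

$$Q(s,y):=\sigma(s-t)+\langle\xi,y-x\rangle-8M^2\|(s,y)-X\|^2\le0\quad\text{on }\operatorname{Gr}C .$$

Let $\tilde\varphi$ be the supremum of all the functions $Q$ obtained in this way. It is finite and $18M^2$-Lipschitz in time, and $\tilde\varphi+8M^2\|\cdot\|^2$ is a supremum of continuous affine functions. Moreover $\tilde\varphi=0$ on $\operatorname{Gr}C$, so $Q$ touches $\tilde\varphi$ from below at $X$. Thus $\xi\in\partial\tilde\varphi(t,x)$; in particular, $0\in\partial\tilde\varphi(0,c)$ for $c\in C_0$.

By the bound on the reactions in Lemma 3.2, every solution for $\varphi$ is a solution for $\tilde\varphi$. The latter solutions are unique. ∎

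From now on we assume (A2.2). Fix an admissible pair $(x,u)$, and translate $H$ so that $x(0)=0$. We first extend the pair to the whole line. Define

$$\Phi(t,z):=\min_{s\in[0,1]}\Big\{\varphi(s,z)+\tfrac M2(s^2+\|z\|^2)+2M|t-s|\Big\}.$$

The minimum is attained at the point of $[0,1]$ nearest to $t$. The function $\Phi$ is convex and lsc on $\mathbb R\times H$, and it is $2M$-Lipschitz in $t$.

Choose $\xi_0\in\partial\varphi(0,0)$ with $\|\xi_0\|\le M$, and set

$$w(t):=\begin{cases}\xi_0,&t<0,\\ f(t,x(t),u(t))+Mx(t),&0\le t\le1,\\0,&t>1.\end{cases}$$

Extend $x$ by $0$ for $t<0$, and by the solution of $\dot x\in-\partial_z\Phi(1,x)$ for $t>1$. Then $\xi:=w-\dot x$ belongs to $\partial_z\Phi(t,x)$ a.e. on $\mathbb R$.

For such $t$, the function $s\mapsto\inf_z\{\Phi(s,z)-\langle\xi(t),z\rangle\}$ is finite, convex and $2M$-Lipschitz. Let $\sigma(t)$ be its right derivative at $s=t$. Then $\sigma$ is measurable, $|\sigma|\le2M$, $\sigma=-2M$ for $t<0$, and

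$$\Xi(t):=(\sigma(t),\xi(t))\in\partial\Phi(X(t)),\qquad\text{where }X(t):=(t,x(t)).$$

For $t\in[0,1]$ we have $\Phi(X(t))-\Phi(X(0))\ge-2M-M\|x(t)\|$. The chain rule therefore gives

$$\int_0^t\|\dot x\|^2\le4M+M\|x(t)\|+M\int_0^t(1+\|x\|)\|\dot x\| .$$

By Gronwall's lemma,

$$\|\dot x\|_{L^2(0,1)}\le K,\qquad \|w(t)\|\le K\ \text{ on }\mathbb R.\tag{5.2}$$

Below, the norms of $\Delta_sx$, $\Delta_s\dot x$, $\Delta_sw$ and $\Delta_s\xi$ are taken over $\mathbb R$. Note that $\Delta_sw$ vanishes outside $[0,1+s]$. Define

$$B(s,t):=\Phi(X(t))-\Phi(X(s))-\langle\Xi(s),X(t)-X(s)\rangle\ \ge0,$$

$$G(s,T):=\int_{-\infty}^T\langle\Delta_sw,\Delta_sx\rangle\,dt,\qquad m(h)^2:=\sup_{0<s\le h,\ T\in\mathbb R}\big[G(s,T)+4Ms^2\big],$$

$$\omega(h):=\sup_{0<s\le h}\|\Delta_sw\|_2,\qquad \mu(h):=\sup_{s>0}\ \min\{1,h/s\}\,\big(m(s)+\sqrt s\,\omega(s)\big).$$

The functions $m$, $\omega$ and $\mu$ are nondecreasing, and $\mu(h)\ge m(h)\ge h$. We call $\mu$ the *modulus* of the pair $(x,u)$.

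**Lemma 5.1 (Estimates from the dynamic).** *For all $h>0$:*

(i) $\ \|\Delta_hx\|_\infty\le\sqrt2\,m(h)$ *and* $\displaystyle\int_{\mathbb R}[B(t-h,t)+B(t,t-h)]\,dt\le m(h)^2$.

(ii) $\ \sup_{0<s\le h}\|\Delta_s\dot x\|_2\le7\omega(h)+5m(2h)/\sqrt h$.

(iii) $\ 2m(h)\le m(2h)+7\sqrt h\,\omega(h)$.

(iv) *If $h\le1$, then $\mu(h)\le Kh(1+\operatorname{Var}u)$ and*
$$\mu(h)\le Kh\Big(1+\int_h^1\frac{\sqrt s+\omega_u(s)}{s^{3/2}}\,ds\Big).$$

*Proof.* (i) We have

$$B(t-h,t)+B(t,t-h)=\langle\Delta_h\Xi,\Delta_hX\rangle=h\Delta_h\sigma+\langle\Delta_hw,\Delta_hx\rangle-\tfrac12\tfrac d{dt}\|\Delta_hx\|^2 .$$

Integrate over $(-\infty,T)$, and use $\int_{-\infty}^T\Delta_h\sigma=\int_{T-h}^T(\sigma+2M)\le4Mh$.

(ii) Let $I=[t-2h,t]$. By the chain rule, for a.e. $r\in I$,

$$\int_I\langle\Xi(s)-\Xi(r),\dot X(s)\rangle\,ds=B(r,t)-B(r,t-2h)\ge-B(r,t-2h).$$

Integrate over $r\in I$ and symmetrize in $(r,s)$. The time component of $\dot X$ is constant, so the left side becomes

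$$\frac12\iint_{I^2}\langle\xi(s)-\xi(r),\dot x(s)-\dot x(r)\rangle\le\frac14\iint_{I^2}\big(\|w(s)-w(r)\|^2-\|\dot x(s)-\dot x(r)\|^2\big).$$

Now integrate over $t\in\mathbb R$ and use (i):

$$2\int_0^{2h}(2h-r)\|\Delta_r\dot x\|_2^2\,dr\le4h^2\omega(2h)^2+8h\,m(2h)^2 .$$

Since $\omega(2h)\le2\omega(h)$, the mean of $\|\Delta_r\dot x\|_2^2$ over $r\in[0,h]$ is at most $8\omega(h)^2+4m(2h)^2/h$. For $s,r\in[0,h]$ we have $\|\Delta_s\dot x\|_2\le\|\Delta_r\dot x\|_2+\|\Delta_{|s-r|}\dot x\|_2$. Squaring and averaging in $r$ shows that $\|\Delta_s\dot x\|_2^2$ is at most six times that mean.

(iii) We use the identity

$$2\langle a,b\rangle+2\langle a',b'\rangle=\langle a+a',b+b'\rangle+\langle a-a',b-b'\rangle.\tag{5.3}$$

Apply it to the values of $(\Delta_sw,\Delta_sx)$ at $t$ and at $t-s$, and integrate:

$$4G(s,T)=G(2s,T)+\int_{-\infty}^T\langle\Delta_s^2w,\Delta_s^2x\rangle+2\int_{T-s}^T\langle\Delta_sw,\Delta_sx\rangle .$$

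Let $s\le h$ and $e:=\sqrt h\,\omega(h)$. We have $\|\Delta_s^2w\|_2\le2\omega(h)$ and $\|\Delta_s^2x\|_2\le h\|\Delta_s\dot x\|_2$. By (ii), the middle term is at most $14e^2+10e\,m(2h)$. By (i), the last term is at most $3e\,m(2h)$. Add $16Ms^2=4M(2s)^2$ to both sides and take the supremum. This gives $4m(h)^2\le(m(2h)+7e)^2$.

(iv) The definition of $m$ and (i) give

$$m(h)\le K\Big(h+\sup_{s\le h}\|\Delta_sw\|_1\Big).$$

By (5.2), we also have $\omega(h)^2\le K\sup_{s\le h}\|\Delta_sw\|_1$, and

$$\|\Delta_sw\|_1\le K\min\{1+s,\ s(1+\operatorname{Var}u)\}.$$

This proves the first bound. It also shows that $m(s)+\sqrt s\,\omega(s)\le Ks$ for $s\ge1$.

For $s\le1$, divide (iii) by $2s$ and iterate, as in the proof of Marchaud's inequality:

$$\frac{m(s)+\sqrt s\,\omega(s)}s\le K+K\sum_{j\ge0,\ 2^js\le1}\frac{\omega(2^js)}{\sqrt{2^js}}\le K+K\int_s^1\frac{\omega(r)}{r^{3/2}}\,dr .$$

The right side is nonincreasing in $s$, and the supremum defining $\mu(h)$ may be restricted to $s\ge h$. Finally, $\omega(r)\le K(\sqrt r+\omega_u(r))$ for $r\le1$, by (A1) and (5.2). ∎

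The definition of $\mu$, part (ii), and the triangle inequality give, for all $s,h>0$,

$$m(s)\le\Big(1+\frac sh\Big)\mu(h),\qquad\|\Delta_s\dot x\|_2+\|\Delta_s\xi\|_2\le K\Big(1+\frac sh\Big)\frac{\mu(h)}{\sqrt h}.\tag{5.4}$$

The next lemma bounds the error of both approximations by the modulus of the *exact* pair.

**Lemma 5.2 (Error in terms of the modulus).** *Let $y(0)=x(0)$. Suppose that $y$ solves (3.2) with the control $u$, or that it solves (3.3) with controls $u_k$ such that*

$$\Big\|f(t_{k-1},x(t_{k-1}),u_k)-\frac1\varepsilon\int_{I_k}f(t_{k-1},x(t_{k-1}),u(t))\,dt\Big\|\le\varepsilon.\tag{5.5}$$

*Then, with norms taken on $[0,1]$,*

$$\|y-x\|_\infty+\sqrt\varepsilon\,\|\dot y-\dot x\|_2\le K\mu(\varepsilon).$$

*Proof.* Write $\mu=\mu(\varepsilon)$ and $\nu:=\xi-Mx$, so that $\nu=f(t,x,u)-\dot x$ on $[0,1]$. Let $t\in[0,1]$ and $\eta\in\partial\varphi(t,p)$. For a.e. $s$,

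$$\Phi(X(t))\ge\Phi(t,p)+\langle\eta+Mp,x(t)-p\rangle,$$

$$\Phi(t,p)\ge\Phi(X(t))-B(s,t)+\langle\xi(s),p-x(t)\rangle .$$

Put $R(s,t):=B(s,t)+M\|x(t)-x(s)\|^2$. Adding the two inequalities gives

$$\langle\eta-\nu(s),p-x(t)\rangle\ge-2M\|p-x(t)\|^2-R(s,t).\tag{5.6}$$

**Step 1. The continuous approximation.** Let $\lambda(s):=\varepsilon^{-1}e^{-s/\varepsilon}$, and set

$$\zeta(t):=\int_0^\infty\lambda(s)\nu(t-s)\,ds,\qquad\bar R(t):=\int_0^\infty\lambda(s)R(t-s,t)\,ds .$$

Then $\varepsilon\dot\zeta=\nu-\zeta$. On $(-\infty,1]$ we have $\|\nu+\dot x\|\le M$, and an integration by parts gives

$$\varepsilon\int_0^\infty\lambda(s)\dot x(t-s)\,ds=\int_0^\infty\lambda(s)\Delta_sx(t)\,ds.$$

By Lemma 5.1(i) and (5.4), it follows that, on $[0,1]$,

$$\varepsilon\|\zeta\|_\infty\le K\mu,\qquad\sqrt\varepsilon\,\|\nu-\zeta\|_2\le K\mu,\qquad\int_0^1\bar R\le K\mu^2.\tag{5.7}$$

Put $z:=y-x-\varepsilon\zeta$ and $e:=\eta-\zeta$. Then $\dot z=f(t,y,u)-f(t,x,u)-e$, and the point $p:=y-\varepsilon\eta$ satisfies $p-x=z-\varepsilon e$. Averaging (5.6) with the weight $\lambda$ gives

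$$\langle e,z-\varepsilon e\rangle\ge-2M\|z-\varepsilon e\|^2-\bar R.$$

For $8M\varepsilon\le1$, we deduce

$$\tfrac12\tfrac d{dt}\|z\|^2+\tfrac\varepsilon2\|e\|^2\le K\|z\|^2+K\mu^2+\bar R .$$

Since $\|z(0)\|\le M\varepsilon$, Gronwall's lemma gives $\|z\|_\infty^2+\varepsilon\|e\|_2^2\le K\mu^2$. The claim follows from (5.7), because $\dot y-\dot x=\dot z+\nu-\zeta$.

**Step 2. A bound at the grid points.** Let a bar and an index $k$ denote the mean over $I_k$. Put $r(t):=\dot x(t)-\varepsilon^{-1}(x(t+\varepsilon)-x(t))$. Jensen's inequality and (5.4) give

$$\sum_k\int_{I_k}\big(\|\xi-\bar\xi_k\|^2+\|\dot x-\bar{\dot x}_k\|^2+\|r\|^2\big)\le K\mu^2/\varepsilon.\tag{5.8}$$

The function $F_k(t):=\varepsilon^{-1}\int_{I_k}B(s,t)\,ds$ is nonnegative. Up to an additive constant, it equals $\Phi(X(t))-\langle\bar\Xi_k,X(t)\rangle$. The chain rule and the subgradient inequality therefore give, for a.e. $t$,

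$$\dot F_k(t)=\langle\Xi(t)-\bar\Xi_k,\dot X(t)\rangle,\qquad\langle\Xi(t)-\bar\Xi_k,X(t+\varepsilon)-X(t)\rangle\le F_k(t+\varepsilon).$$

Hence $\varepsilon\dot F_k(t)\le F_k(t+\varepsilon)+\varepsilon\|\xi(t)-\bar\xi_k\|\|r(t)\|$, and so

$$\varepsilon F_k(t_k)=\int_{I_k}\big[F_k+(t-t_{k-1})\dot F_k\big]\,dt\le\int_{I_k\cup I_{k+1}}F_k+\varepsilon\int_{I_k}\|\xi-\bar\xi_k\|\|r\| .$$

Sum over $k$. The first terms contribute at most $\varepsilon^{-1}\iint_{|s-t|\le2\varepsilon}B\le2m(2\varepsilon)^2$. The second terms contribute at most $K\mu^2$, by (5.8). Together with Lemma 5.1(i), this gives

$$\sum_k\int_{I_k}R(s,t_k)\,ds\le K\mu^2.\tag{5.9}$$

**Step 3. The discrete approximation.** Put $z_k:=y_k-x(t_k)$. By (5.5) and Lemma 5.1(i),

$$z_k-z_{k-1}=\varepsilon e_k-\varepsilon(\eta_k-\bar\nu_k),\qquad\text{where }\|e_k\|\le M\|z_{k-1}\|+K\mu .$$

Take the inner product with $z_k$, and use (5.6) at $(t_k,y_k)$, integrated over $s\in I_k$:

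$$\tfrac12\big(\|z_k\|^2-\|z_{k-1}\|^2+\|z_k-z_{k-1}\|^2\big)\le\varepsilon\|e_k\|\|z_k\|+2M\varepsilon\|z_k\|^2+\int_{I_k}R(s,t_k)\,ds .$$

The discrete Gronwall lemma and (5.9) give

$$\max_k\|z_k\|^2+\sum_k\|z_k-z_{k-1}\|^2\le K\mu^2.$$

On $I_k$ we have $\dot y-\dot x=\varepsilon^{-1}(z_k-z_{k-1})+\bar{\dot x}_k-\dot x$. The claim now follows from (5.8) and Lemma 5.1(i). ∎

*Proof of Theorem 4.1.* Combine Lemmas 5.1(iv) and 5.2. In the discrete case, the left side of (5.5) is zero. ∎

We now bring in the cost. The next lemma shows that an oscillating control can be improved by averaging two of its translates.

**Lemma 5.3 (A competitor).** *Assume (A3) with $q<\infty$. For each $h\in(0,1]$ there is an admissible pair $(x^*,u^*)$ such that $\|x^*-x\|_{L^\infty(0,1)}\le Km(h)$ and*

$$\kappa\int_h^1\|\Delta_hu\|^q\,dt\le Km(h)+J(x,u)-J(x^*,u^*).$$

*Proof.* For any function $v$ of time, write $v^\pm(t):=v(t\pm h/2)$ and $\tilde v:=\frac12(v^++v^-)$. Let $I:=[h/2,1-h/2]$. For $t\in I$, let $u^*(t)$ be a control value given by (A3) at $(t,x(t))$ for $u^+(t)$ and $u^-(t)$. It can be chosen measurably, by Aumann's selection theorem. Set $u^*:=u$ outside $I$. Let $x^*$ be the corresponding solution with $x^*(0)=x(0)$, and define $w^*$, $\xi^*$, $X^*$ and $\Xi^*$ as before.

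Put $z:=x^*-\tilde x$ on $[0,1]$. Since the two translations are symmetric, $X^*-\tilde X=(0,z)$. Apply (5.3) to the pairs $(\Xi^*-\Xi^\pm,\,X^*-X^\pm)$. By the monotonicity of $\partial\Phi$,

$$4\langle\xi^*-\tilde\xi,z\rangle\ge-S,\qquad S:=\langle\Xi^+-\Xi^-,X^+-X^-\rangle\ge0 .$$

Lemma 5.1(i) gives $\int S\le m(h)^2$ and $\|x^\pm-x\|_\infty\le\sqrt2\,m(h)$. On $I$, the choice of $u^*$ yields

$$w^*-\tilde w=\big[f(t,x^*,u^*)-f(t,x,u^*)\big]+\tfrac12\sum_\pm\big[f(t,x,u^\pm)-f(t\pm\tfrac h2,x^\pm,u^\pm)\big]+Mz .$$

Thus $\|w^*-\tilde w\|\le K(\|z\|+m(h))$ on $I$. Outside $I$, this difference is bounded by (5.2). Therefore

$$\tfrac12\tfrac d{dt}\|z\|^2\le K\|z\|^2+K\|z\|\big(m(h)+\mathbf 1_{[0,1]\setminus I}\big)+\tfrac14S .$$

We have $\|z(0)\|\le\sqrt2\,m(h)$ and $h\le m(h)$. Gronwall's lemma then gives $\|z\|_\infty^2\le Km(h)^2+Km(h)\|z\|_\infty$. Hence $\|x^*-x\|\le Km(h)$ on $[0,1]$.

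By this estimate, (A1) and (A3), we have on $I$

$$L(t,x^*,u^*)\le\tfrac12\sum_\pm L(t\pm\tfrac h2,x^\pm,u^\pm)-\kappa\|u^+-u^-\|^q+Km(h).$$

Integrate over $I$. Since $L$ is bounded, the omitted end intervals contribute at most $Kh$. The endpoint cost changes by at most $Km(h)$. This proves the inequality. ∎

For $q<\infty$, put

$$\Theta(h):=\sup_{0<s\le h}\int_s^1\|\Delta_su\|^q\,dt.$$

Then $\omega_u\le\Theta^{1/q}$, and Lemma 5.3 implies

$$\Theta(h)\le K\big(\mu(h)+J(x,u)-V\big).\tag{5.10}$$

**Lemma 5.4 (Closing the two estimates).** *Let $2\le q<\infty$, $A\ge1$ and $0<\varepsilon<1$. If $\Theta\le A(\mu+\rho)$ on $[\varepsilon,1]$, then $\mu\le K_A\,\rho$ on $[\varepsilon,1]$, where $K_A$ depends only on $A$, $M$ and $q$.*

*Proof.* The number $\Lambda:=1+\sup_{[\varepsilon,1]}\mu/\rho$ is finite. For $s\in[\varepsilon,1]$ we have $\sqrt s\le\rho(s)^{1/q}$ and $\omega_u(s)\le(A\Lambda\rho(s))^{1/q}$. Moreover,

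$$\int_h^1\frac{\rho(s)^{1/q}}{s^{3/2}}\,ds\le K\frac{\rho(h)}h .$$

Indeed, the integrand is $(2+|\log s|)/s$ if $q=2$, and it is $s^{s_q-3/2}$ with $s_q<1/2$ if $q>2$. Lemma 5.1(iv) now gives $\Lambda\le K(A\Lambda)^{1/q}$. Since $q>1$, this bounds $\Lambda$. ∎

*Proof of Theorem 4.2.* For an optimal pair, (5.10) gives $\Theta\le K\mu$.

The same bound holds for a strong local minimizer, with a constant depending on $\delta$. Indeed, if the bound $Km(s)$ on $\|x^*-x\|_\infty$ in Lemma 5.3 is at most $\delta$, then $J(x^*,u^*)\ge J(x,u)$. Otherwise, $\int_s^1\|\Delta_su\|^q\le M^q\le M^qKm(s)/\delta$.

Lemma 5.4 therefore applies for every $\varepsilon$, and $\mu\le K\rho$ on $(0,1]$. The estimate for $\bar u$ follows from $\Theta\le K\mu$. The estimate for $\dot{\bar x}$ follows from (5.4). ∎

*Proof of Theorem 4.3.* We first record an implication, valid for every admissible pair and every $A\ge1$:

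$$J(x,u)\le V+A\big(\mu(\varepsilon)+\rho(\varepsilon)\big)\quad\Longrightarrow\quad\mu\le K_A\,\rho\ \text{ on }[\varepsilon,1].\tag{5.11}$$

Here $K_A$ depends only on $A$, $M$, $\kappa$ and $q$. For $q<\infty$, this follows from (5.10) and Lemma 5.4, because $\mu$ and $\rho$ are nondecreasing. For $q=\infty$, the conclusion holds for every pair, by Lemma 5.1(iv).

**Step 1. The upper bound for $V_\varepsilon$.** Choose an admissible pair with $J(x,u)\le V+\rho(\varepsilon)$. By (5.11), $\mu(\varepsilon)\le K\rho(\varepsilon)$.

In the continuous case, use the same control in $(D_\varepsilon)$. In the discrete case, consider the set

$$\big\{\big(f(t_{k-1},x(t_{k-1}),v),\ L(t_{k-1},x(t_{k-1}),v)+r\big):\ v\in U,\ r\ge0\big\}.$$

It is midpoint convex by (A3), so its closure is convex and contains the integral means of its elements. Hence there is $u_k\in U$ that satisfies (5.5) and

$$L(t_{k-1},x(t_{k-1}),u_k)\le\frac1\varepsilon\int_{I_k}L(t_{k-1},x(t_{k-1}),u(t))\,dt+\varepsilon .$$

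In both cases, Lemmas 5.1(i) and 5.2 show that the resulting solution of $(D_\varepsilon)$ has cost at most $J(x,u)+K\mu(\varepsilon)$. Thus $V_\varepsilon\le V+K\rho(\varepsilon)$.

**Step 2. The lower bound, and part (ii).** Now let $\mu$ be the modulus of $(x_\varepsilon,u_\varepsilon)$. By Lemma 5.2 and Step 1,

$$V\le J(x_\varepsilon,u_\varepsilon)\le V_\varepsilon+\rho(\varepsilon)+K\mu(\varepsilon)\le V+K\big(\mu(\varepsilon)+\rho(\varepsilon)\big).$$

This is the hypothesis of (5.11), so $\mu\le K\rho$ on $[\varepsilon,1]$. Inserting $\mu(\varepsilon)\le K\rho(\varepsilon)$ into the last display and into Lemma 5.2 proves (i) and (ii).

**Step 3. Strong convergence.** Fix a sequence $\varepsilon\to0$. By Step 2 and (5.10),

$$\omega_{u_\varepsilon}(h)\le K\rho(\max\{h,\varepsilon\})^{1/q}.$$

Each individual modulus also tends to zero with $h$. Hence $\omega_{u_\varepsilon}(h)\to0$ as $h\to0$, uniformly along the sequence.

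Since $U$ and $C_0$ are compact, the Kolmogorov–Riesz theorem gives a subsequence along which $u_\varepsilon\to\bar u\in\mathscr U$ in $L^2$ and $x_\varepsilon(0)$ converges in $C_0$. By (3.4), $x_\varepsilon$ converges uniformly to the corresponding solution $\bar x$. By (ii), the pair $(\bar x,\bar u)$ is optimal.

Extend these trajectories to negative times by their initial values. For $\varepsilon\le h\le1$, (5.4) gives

$$\|\dot x_\varepsilon-h^{-1}\Delta_hx_\varepsilon\|_{L^2(0,1)}\le K\rho(h)/\sqrt h .$$

By (5.11), the same bound holds for $\bar x$. Therefore

$$\limsup_{\varepsilon\to0}\|\dot x_\varepsilon-\dot{\bar x}\|_{L^2(0,1)}\le K\rho(h)/\sqrt h .$$

The right side tends to zero with $h$, because $q<\infty$. Finally, (ii) shows that $y_\varepsilon-x_\varepsilon\to0$ in $W^{1,2}$. ∎
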